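# Listening without the Keys: Dynamic Filters Do Not Protect Chaos Synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two chaotic units can synchronize while each hides its signal behind a private filter, provided that the filters commute. It has been claimed that a third unit which only listens cannot follow them, and that it cannot even calculate their trajectory if the filters are changed often enough. We prove that both claims are false. We construct a driven unit which knows no key and has exactly the conditional Lyapunov exponents of the partners, for any filter length and any sequence of keys. A second listener, based on linear programming, needs no initial guess and, for Lipschitz maps, obeys the same worst-case error bound as the partners. Finally, for Bernoulli maps with delay $\tau$ and two-tap dynamic filters, the trajectory and the keys are calculated exactly from $4\tau+O(1)$ recorded steps with $O(\tau)$ operations.

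---

Chaos amplifies small differences, and yet a suitable coupling can force two chaotic systems onto one trajectory [1]. A trajectory shared by two distant stations and by nobody else would be a resource for secret communication, and messages have indeed been carried by synchronized chaotic lasers through commercial fiber [2]. If the equipment is public, however, a receiver which is merely driven can be copied by anyone who taps the line.

For this reason it was proposed to let the partners A and B drive each other, so that the listener E is the only unit without influence on the signal [3]. Kanter, Kopelowitz, Kestler and Kinzel [4] showed that this alone does not help: if the coupling function is public, E synchronizes by adding the two signals and subtracting his own. They therefore gave each partner a private convolution filter. They argued that a driven unit must know one of these keys in order to synchronize. They also argued that the trajectory cannot be calculated if the keys are replaced before the signals supply as many equations as there are unknowns. A later protocol added clipped signals and a nonlinear term, and related the task of E to an NP-complete Diophantine problem [5]. We know of no published attack on either protocol.

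Several known results come close to this problem. Independent parties cannot create a secret by public discussion against unlimited computing power [6], but that argument supplies neither a driven unit nor an efficient algorithm. Blind identification recovers two filters from their outputs [7], but only if they are kept long enough, which dynamic filters are designed to prevent. Linear decomposition attacks compute $g_Ag_By$ from $y$, $g_Ay$ and $g_By$ for commuting linear maps, without finding the true keys [8]. They require a public input $y$, whereas here the input is the secret itself.

Can a listener who knows neither the filters nor their input do as well as the partners? In this Letter we answer this question with three constructions. As in Ref. [4], we distinguish a hardware listener, which is a driven chaotic unit, from a software listener, which may process the recorded signals. We first extend the hardware attack of Ref. [4] from public couplings to private dynamic filters. This result is local. We then give two software listeners which start without any knowledge of the state.

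We begin with the model. Each unit has a state $x_t$ and an output $y_t=f(x_t)$, with $f:\mathbb R\to[0,1]$. A key is a vector $K=(K^0,\dots,K^{N-1})$ of nonnegative numbers with sum one. At a transmitting step A sends

$$
T^A_t=\sum_{\nu=0}^{N-1}K_A^\nu\,y^A_{t-\nu},\tag{1}
$$

and similarly for B. We call $s$ a *coupling step* if the last $N$ signals were all sent with the current keys. At such a step the vector $\mathbf T^A=(T^A_s,\dots,T^A_{s-N+1})^\top$ equals $H_AK_A$. Here $H_A=H(y^A)$ is the $N\times N$ Hankel matrix with entries $y^A_{s-\mu-\nu}$. Each partner passes the incoming signal through his own filter, so A and B are driven by

$$
R^A_s=K_A\cdot\mathbf T^B=K_A^\top H_BK_B,\qquad R^B_s=K_B\cdot\mathbf T^A=K_B^\top H_AK_A.\tag{2}
$$

The symmetry of $H$ expresses that the filters commute. Both units obey

$$
x_{t+1}=(1-\varepsilon)y_t+\varepsilon Q_{t-\tau},\qquad
Q_s=\begin{cases}\kappa y_s+(1-\kappa)R_s&\text{at coupling steps},\\ y_s&\text{otherwise},\end{cases}\tag{3}
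$$

with $0<\varepsilon\le1$ and $0\le\kappa<1$. The drive is off at the other steps, where it would not be symmetric in the keys and would destroy the synchronized state.

For static filters every step is a coupling step. For dynamic filters, time is divided into blocks of length $P$. A block consists of at least $N-1$ silent steps, followed by $m\ge N$ transmitting steps with new keys. Its last $m-N+1$ steps are coupling steps. The three-step protocol of Ref. [4] has $N=m=2$ and $P=3$. Everything except the keys and the initial states is public.

At a coupling step, Eq. (2) gives

$$
Q^B_s-Q^A_s=\sum_{\nu=0}^{2N-2}c_\nu(K_A,K_B)\,(y^B-y^A)_{s-\nu},\qquad
c_\nu(K,K')=\kappa\delta_{\nu0}-(1-\kappa)(K*K')^\nu,\tag{4}
$$

where $*$ denotes convolution. At the other steps the same formula holds with $c_\nu=\delta_{\nu0}$. With $f'_t=f'(x^A_t)$ and $s=t-\tau$, a small distance $d=x^B-x^A$ follows

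$$
d_{t+1}=(1-\varepsilon)f'_t\,d_t+\varepsilon\sum_\nu c_\nu\,f'_{s-\nu}\,d_{s-\nu}.\tag{5}
$$

The growth rates of Eq. (5) are the conditional Lyapunov exponents of the partners.

We now construct the hardware listener. He runs Eq. (3) with the drive

$$
R^E_s=(\mathbf T^B)^\top H_E^{-1}\,\mathbf T^A,\tag{6}
$$

where $H_E$ is built from his own outputs, and he sets $R^E_s=0$ if $H_E$ is singular. In words, E finds the filter $H_E^{-1}\mathbf T^A$ which would turn his own output into the signal of A, and applies it to the signal of B. This is the replacement of a key by an equivalent one, as in Ref. [8], but with a guess in place of the public input. It costs one $N\times N$ linear system per step.

If $H_E=H_A$ then $R^E=R^A$, and if $H_E=H_B$ then $R^E=R^B$. Thus, as long as their Hankel matrices are invertible, A and B are two solutions of a single driven system which contains no key.

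For a general state of E we have $R^E-R^A=K_B^\top H_BH_E^{-1}(H_A-H_E)K_A$. Inserting $H_BH_E^{-1}=1-(H_E-H_B)H_E^{-1}$ yields the exact identity

$$
R^E-R^A=-K_B^\top(H_E-H_A)K_A+K_B^\top(H_E-H_B)\,H_E^{-1}\,(H_E-H_A)K_A.\tag{7}
$$

The first term is $R^B-R^A$ with B replaced by E. The second term is quadratic in the distances. Hence $e=x^E-x^A$ obeys Eq. (5) to first order, and we have proved the following.

**(I)** *Along every synchronized trajectory on which $f$ is differentiable and $H$ is invertible at the coupling steps, the listener (6) has the same variational equation as the partners, and therefore the same conditional Lyapunov exponents. This holds for every $N$ and every sequence of keys.*

For the Bernoulli map $f(x)=ax\bmod1$, $a>1$, with dynamic filters, the conditions of (I) hold with probability one. Assume $\tau\ge P$, keys with $K^0>0$, and an initial state which has a probability density and is independent of the keys. With $\alpha=a(1-\varepsilon)$ and $\beta=a\varepsilon$, the synchronized motion is

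$$
y_{t+1}=\alpha y_t+\beta Q_{t-\tau}-n_{t+1},\qquad n_t=\lfloor ax_t\rfloor.\tag{8}
$$

Consider the state $Y_j=(y_{jP},\dots,y_{jP+\tau})$. The map $Y_j\to Y_{j+1}$ drops block $j$ and appends $P$ new values. For fixed keys and integers $n_t$ it is affine. The appended values depend on the dropped ones through a triangular matrix with diagonal entries $\beta$ or $\beta[\kappa+(1-\kappa)K_A^0K_B^0]$, so each affine piece is invertible. Therefore every $Y_j$ has a density. The entries of each $H$ lie in one block, and $\det H$ is a nonzero polynomial in them. So almost surely $\det H\ne0$. Likewise $y_t\neq0$, so no discontinuity is hit.

Equal exponents lead to synchronization of the nonlinear listener under the usual conditions of nonuniform stability. We give the standard Lyapunov–Perron argument. Let $\mathbf d_t$ and $\mathbf e_t$ collect the last $\tau+2N-1$ distances, and let $U(t,s)$ be the propagator of Eq. (5). Suppose that, with constants $C$ and $0<2\eta<\lambda$,

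$$
\|U(t,s)\|\le Ce^{\eta s-\lambda(t-s)},\qquad\|\mathbf d_t\|\le Ce^{-\lambda t},\qquad\|H_A^{-1}\|\le Ce^{\eta s}\ \text{ at coupling steps }s.\tag{9}
$$

Suppose also that $f$ is twice differentiable, with $|f'|,|f''|\le C$, within a distance $e^{-\eta t}/C$ of $x^A_t$.

For large $t$, and for $\|\mathbf e_t\|$ below a small constant times $e^{-\eta t}$, we then have $\|H_E^{-1}\|\le2Ce^{\eta t}$. By Eq. (7), the nonlinear remainder in one step is at most $C_1e^{\eta t}\|\mathbf e_t\|(\|\mathbf e_t\|+\|\mathbf d_t\|)$. Let E start at time $t_0$ with $\|\mathbf e_{t_0}\|\le e^{-4\eta t_0}$, and put $D=2Ce^{-3\eta t_0}$. If $\|\mathbf e_s\|\le De^{-\lambda(s-t_0)}$ for $t_0\le s<t$, variation of constants gives

$$
\|\mathbf e_t\|\le De^{-\lambda(t-t_0)}\Big[\tfrac12+C_2\sum_{s\ge t_0}e^{2\eta s}\big(De^{-\lambda(s-t_0)}+Ce^{-\lambda s}\big)\Big].
$$

The sum is $O(e^{-\eta t_0}+e^{-(\lambda-2\eta)t_0})$. For large $t_0$ the bracket is below one and the required smallness of $\mathbf e_s$ holds, so the induction continues for all $t$. Thus E converges from an open set of initial states, at the rate $\lambda$ of the partners.

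The mechanism behind (I) is commutativity itself. Take any smooth commuting family of filters $g_K$, linear or not, for which $g_K(y)=T$ can be solved smoothly and uniquely for $K$. Let E solve $g_{\hat K}(y^E)=T^A$ and use the drive $g_{\hat K}(T^B)$. For $y^E=y^A$ this is $R^A$. For $y^E=y^B$ it is

$$
g_{\hat K}(g_{K_B}(y^B))=g_{K_B}(g_{\hat K}(y^B))=g_{K_B}(T^A)=R^B.
$$

Again both partners are solutions of the listener's equation, so their distance obeys its variational equation.

We next turn to software listeners, who need no initial guess. Let $|f(x)-f(x')|\le\Lambda|x-x'|$ with $\Lambda\ge1$, as for the tent map, and let the initial states lie in $[0,1]$. Let the keys belong to a public polytope $\mathcal K$ with vertices $K_1,\dots,K_V$. For example, the keys with $K^0\ge1-\theta$ form a polytope with $V=N$. Set $b_t=1$ on the initial history and

$$
b_{t+1}=\Lambda\Big[(1-\varepsilon)b_t+\varepsilon\max_{K\in\mathcal K}\sum_\nu|c_\nu(K,K_B)|\,b_{s-\nu}\Big],\qquad s=t-\tau,\tag{10}
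$$

where $K_B$ is the key of B at time $s$. By Eq. (4) and induction, the partners satisfy $|d_t|\le b_t$.

The listener keeps an interval $I_t$ for the state of A, in the manner of an interval observer [9]. He starts from $I_t=[0,1]$ and writes $J_t=f(I_t)$. The difficulty is that the signal is bilinear in the unknown key and the unknown output. E removes it by allowing a mixture of virtual partners, one for each vertex, using the convex-hull formulation of Ref. [10]. At a coupling step $s$ he considers weights $p_i\ge0$ and vectors $Z_i=(Z_{i,0},\dots,Z_{i,2N-2})$ with

$$
\sum_ip_i=1,\qquad Z_{i,\nu}\in p_iJ_{s-\nu},\qquad\sum_iH(Z_i)K_i=\mathbf T^A,\tag{11}
$$

where $H(Z_i)$ has entries $Z_{i,\mu+\nu}$. Under these linear constraints he minimizes and maximizes

$$
q=\sum_i\big[\kappa Z_{i,0}+(1-\kappa)\,p_i\,K_i\cdot\mathbf T^B\big].
$$

He sets $G_s=[\min q,\max q]$ at coupling steps and $G_s=J_s$ otherwise, and updates

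$$
I_{t+1}=(1-\varepsilon)J_t+\varepsilon G_{t-\tau}.\tag{12}
$$

Each step requires two linear programs with $2NV$ variables.

**(II)** *For all initial states and all sequences of keys in $\mathcal K$, the interval $I_t$ contains $x^A_t$, and every point of $I_t$ is within $b_t$ of $x^B_t$.*

The proof is by induction on $t$. Write $K_A=\sum_ip_iK_i$ and take $Z_{i,\nu}=p_iy^A_{s-\nu}$. This point satisfies Eq. (11) and gives $q=Q^A_s$. Hence $Q^A_s\in G_s$ and $x^A_{t+1}\in I_{t+1}$.

Now take any solution of Eq. (11). The mixture reproduces the signal of A, so the drive of B is $R^B_s=\sum_iK_B^\top H(Z_i)K_i$. On the other hand, $K_i\cdot\mathbf T^B=K_B^\top H_BK_i$. Subtracting gives

$$
q-Q^B_s=\sum_i\sum_\nu c_\nu(K_i,K_B)\,\big(Z_{i,\nu}-p_i\,y^B_{s-\nu}\big).\tag{13}
$$

By the induction hypothesis, every point of $J_{s-\nu}$ is within $\Lambda b_{s-\nu}$ of $y^B_{s-\nu}$. The last bracket in Eq. (13) is therefore at most $p_i\Lambda b_{s-\nu}$ in modulus. The weights sum to one, so $|q-Q^B_s|\le\Lambda\max_i\sum_\nu|c_\nu(K_i,K_B)|\,b_{s-\nu}$. Equations (10) and (12) now give the claim at time $t+1$. This proves (II).

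The additions of Ref. [5] do not change this conclusion. There the signals are clipped, with an error of at most $\Delta$. Each partner also adds a public function $h_t(y_{t_*})$ of an earlier output, and subtracts his own value of it from the incoming signal. Let $h_t$ have Lipschitz constant $\Lambda_h$.

E gives each virtual partner a further vector $W_i$ with entries in $p_ih_{s-\mu}(J_{t_*})$. He requires $\sum_i[H(Z_i)K_i+W_i]$ to equal $\mathbf T^A$ within $\Delta$, and subtracts $(1-\kappa)\sum_iK_i\cdot W_i$ from $q$. The true A remains feasible. Equation (13) acquires the term $-(1-\kappa)\sum_i(K_i+K_B)\cdot(W_i-p_i\mathbf h^B)$, where $\mathbf h^B$ holds the values added by B, and an error of at most $2(1-\kappa)\Delta$. So (II) holds with

$$
2\varepsilon(1-\kappa)(\Delta+\Lambda_h\Lambda b_{t_*})
$$

added to Eq. (10) at coupling steps. The same term enters the estimate for the partners. For signals and intervals given to finitely many digits, the linear programs are solvable in polynomial time.

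When does $b_t$ vanish? We return to Eq. (10) and put $g=\max_{K,K'\in\mathcal K}\sum_\nu|c_\nu(K,K')|$, so that $g\le1$. Suppose that any $r$ successive times spaced by $\tau+1$ include a coupling step. Expand the delayed term of Eq. (10) repeatedly until a coupling step is met, after $l\le r$ expansions. If $M$ is the maximum of $b$ over the preceding $r(\tau+1)+2N$ steps, this gives

$$
b_{t+1}\le\Lambda^r\big[(1-\varepsilon^l)+\varepsilon^lg\big]M.
$$

Hence the partners and the listener converge exponentially, on a time scale $O(r\tau+N)$, whenever

$$
\Lambda^r\big[1-\varepsilon^r(1-g)\big]<1.\tag{14}
$$

Without filters, $r=1$ and $g=|2\kappa-1|$. Equation (14) with $\Lambda=a$ is then exactly the synchronization region found in Ref. [4].

As an example with dynamic filters of any length $N\ge2$, take $N-1$ silent and $2(N-1)$ transmitting steps, with $\tau+1\equiv\pm(N-1)\pmod P$. Each block then yields $4(N-1)$ signal values for $5(N-1)$ unknowns, so it is underdetermined, as Refs. [4,5] demand. Its last third consists of coupling steps, so $r=3$. For $\kappa=1/2$ and $K^0\ge1-\theta$ we have $g=1-(1-\theta)^2$. With $\Lambda=1.5$, $\theta=0.11$ and $\varepsilon\ge0.97$, the left side of Eq. (14) is below $0.94$ for every $N$.

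The Bernoulli map is not Lipschitz, but on this schedule its branches can be read from the signal. Assume $1<a\le2$, $K^0\ge1-\theta$, $\varepsilon\ge1-\theta$ and

$$
(2a^2+a+1)\,\theta<(a-1)/2.\tag{15}
$$

Put $L=\tau+1$, and let $n_t\in\{0,1\}$ be the branch of A. At transmitting steps, $|T^A_t-y^A_t|\le\theta$, and at coupling steps, $|R^A_t-T^B_t|\le\theta$. At every transmitting step E therefore knows a number $\hat Q_t$ within $\theta$ of $Q^A_t$. Moreover, $|x^A_{t+L}-Q^A_t|\le\theta$ for all $t$.

If both $t$ and $t-L$ are transmitting steps, $n_t$ is within $(2a+1)\theta<1/2$ of $a\hat Q_{t-L}-T^A_t$. If $t$ is silent, then $t\pm L$ are transmitting steps, and

$$
\big|a^2\hat Q_{t-L}-T^A_{t+L}-(an_t+n_{t+L})\big|\le(2a^2+a+1)\theta.
$$

The four possible values of $an_t+n_{t+L}$ are at least $a-1$ apart, so Eq. (15) determines both integers. Thus E obtains every branch with a lag of at most $\tau+1$.

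He then uses $J_t=(aI_t-n_t)\cap[0,1]$. The proof of (II) applies with $\Lambda=a$ from the time after which the partners use the same branches, which happens once their states and outputs converge. For instance, $a=1.5$, $\theta=0.03$ and $\kappa=1/2$ satisfy both Eqs. (14) and (15) for every $N$.

For the three-step protocol of Ref. [4], no contraction condition and no bound on the spread of the keys is needed. As in the software attack on static filters in that paper, we take the partners to be synchronized and the arithmetic to be exact. Let $f$ be the Bernoulli map, $\tau\ge6$ and $\alpha\ne1$. Let the initial state and the keys $(\gamma,1-\gamma)$ be independent, each with a density.

Write $(u_j,v_j,w_j)=(y_{3j},y_{3j+1},y_{3j+2})$. In block $j$ a partner transmits $\gamma v_j+(1-\gamma)u_j$ and $\gamma w_j+(1-\gamma)v_j$. Whatever $\gamma$ is, this pair lies on the straight line through $(u_j,v_j)$ and $(v_j,w_j)$. The two partners supply two points of this line, which almost surely differ. So E knows its slope and intercept,

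$$
\sigma_j=\frac{T^A_{3j+2}-T^B_{3j+2}}{T^A_{3j+1}-T^B_{3j+1}}=\frac{w_j-v_j}{v_j-u_j},\qquad\rho_j=T^A_{3j+2}-\sigma_jT^A_{3j+1}.
$$

Consequently

$$
v_j=\sigma_ju_j+\rho_j,\qquad w_j=\sigma_jv_j+\rho_j.\tag{16}
$$

One unknown per block remains, in agreement with the count of Ref. [4]. That count, however, omits the equation of motion. Two steps in every three are uncoupled, and by Eq. (8) they give

$$
\begin{aligned}
y_{3j+\tau+1}-\alpha y_{3j+\tau}-\beta u_j&=-n,\\
y_{3j+\tau+2}-\alpha y_{3j+\tau+1}-\beta v_j&=-n',
\end{aligned}\tag{17}
$$

with $n,n'\in\{0,\dots,\lceil a\rceil-1\}$. We call this the *pair of block $j$*. After inserting Eq. (16), it is linear in the unknowns $u$, with known coefficients. Put $k=\lfloor\tau/3\rfloor\ge2$.

**(III)** *Let $3i>\tau$, and take the pairs of the six blocks $i$, $i+k$, $i+k+1$, $i+2k$, $i+2k+1$ and $i+2k+2$. With probability one, for every choice of the twelve integers, every solution of this linear system has the true value of $u_i$.*

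We first show that the slopes $\sigma_j$ with $3j>\tau$ are almost surely algebraically independent over $\mathbb Q(\alpha,\beta)$. Condition on all outputs before block $j$. Exactly one of the three updates producing this block contains a delayed drive. It comes from an earlier block $l$ and equals

$$
R=u_l+(\gamma_A+\gamma_B)(v_l-u_l)+\gamma_A\gamma_B(w_l-2v_l+u_l).
$$

These keys have not affected any earlier output, and $v_l\ne u_l$ almost surely. So the conditional distribution of $R$ has no atoms.

By Eq. (8), as $R$ varies, block $j$ moves on finitely many parallel lines, one for each choice of its three integers. Their direction is $(1,\alpha,\alpha^2)$, $(0,1,\alpha)$ or $(0,0,1)$, depending on $\tau\bmod3$. The vector $(v_j-u_j,\,w_j-v_j)$ accordingly moves in the nonzero direction $(\alpha-1)(1,\alpha)$, $(1,\alpha-1)$ or $(0,1)$. On each line its slope $\sigma_j$ takes any value at most once, unless the vector is itself parallel to this direction. That exception is a fixed nontrivial linear condition on block $j$. It has probability zero, because the block has a density, as shown below Eq. (8).

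Hence $\sigma_j$ has no atoms given the past. Almost surely it avoids the countably many numbers which are algebraic over $\alpha$, $\beta$ and the earlier slopes. This proves the independence.

Let $\mathbb F_l$ be the field generated by $\alpha$, $\beta$ and $\sigma_l,\sigma_{l+1},\dots$. By independence, $\sigma_l\notin\mathbb F_{l'}$ for $l'>l$. Subtract the true trajectory from any solution. By Eq. (16), the difference in block $l$ has the form $z_l(1,\sigma_l,\sigma_l^2)$. The pair of block $l$ becomes

$$
X'-\alpha X-\beta z_l\in\mathbb Z,\qquad X''-\alpha X'-\beta\sigma_lz_l\in\mathbb Z.\tag{18}
$$

Here $X,X',X''$ are the differences at the times $3l+\tau$, $3l+\tau+1$ and $3l+\tau+2$. They are linear in $z_{l+k}$ and $z_{l+k+1}$, with coefficients in $\mathbb F_{l+k}$. We proceed in three steps.

First, take the pairs of blocks $l$ and $l+1$. Besides $z_l$ and $z_{l+1}$, these four equations contain only the three unknowns $z_{l+k},z_{l+k+1},z_{l+k+2}$. A combination with coefficients $\omega_1,\dots,\omega_4\in\mathbb F_{l+k}$, not all zero, eliminates those three and leaves

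$$
(\omega_1+\omega_2\sigma_l)z_l+(\omega_3+\omega_4\sigma_{l+1})z_{l+1}\in\mathbb F_{l+k}.
$$

Since $k\ge2$, neither $\sigma_l$ nor $\sigma_{l+1}$ belongs to $\mathbb F_{l+k}$, so the two brackets cannot both vanish. Thus $(z_l,z_{l+1})$ lies on a line defined over $\mathbb F_l$.

Second, take the pairs of blocks $l$, $l+k$ and $l+k+1$. By the first step, $(z_{l+k},z_{l+k+1})$ lies on a line defined over $\mathbb F_{l+k}$. Parametrize it by a real number $\xi$. Equation (18) becomes

$$
z_l=\phi_1\xi+\psi_1,\qquad\sigma_lz_l=\phi_2\xi+\psi_2,\qquad\phi_1,\phi_2,\psi_1,\psi_2\in\mathbb F_{l+k}.
$$

If $\phi_1=0$, then $z_l=\psi_1$. Otherwise $\sigma_l\phi_1-\phi_2\ne0$, and $\xi\in\mathbb F_l$. In both cases $z_l\in\mathbb F_l$.

Third, apply the second step with $l=i+k$ and $l=i+k+1$. This uses the last five pairs listed in (III), and shows that $z_{i+k}$ and $z_{i+k+1}$ belong to $\mathbb F_{i+k}$. By the pair of block $i$, so do both $z_i$ and $\sigma_iz_i$. Since $\sigma_i$ does not, $z_i=0$. This proves (III).

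The true integers always give a solution. So E finds $u_i$ by testing at most $\lceil a\rceil^{12}$ linear systems of fixed size, using only the signals between the times $3i$ and $3i+3\tau+11$. Equation (16) gives the rest of the block, and each key follows from $\gamma=(T_{3i+1}-u_i)/(v_i-u_i)$. Repeating this for $k+1$ consecutive blocks yields the complete state. For fixed $a$, this takes $4\tau+O(1)$ recorded steps and $O(\tau)$ operations. Started from this state, the driven unit (6) follows the partners exactly through all later changes of the keys.

We conclude that the advantage of two-way over one-way coupling asserted in Ref. [4] does not hold. A driven unit does not have to know a key, because the fitted filter serves equally well to first order. A shortage of equations within one block does not hide the trajectory, because the dynamics connects the blocks. For the same reason, writing the equations of one block as an instance of a hard problem, as in Ref. [5], does not show that listening is hard.

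The three results have different scopes. Result (I) covers all parameters and filter lengths, but it is local. Result (II) is global and efficient for long filters, but it gives convergence only where the worst-case bound (10) decays. Result (III) is global and exact, but it concerns $N=2$. We have not proved that efficient global acquisition is possible for long filters throughout the whole region of linear stability. Nor do the results exclude commuting operations for which fitting a key is itself computationally hard, as is believed for Diffie–Hellman exponentiation. Whether the drive (6) can be realized optically for coupled lasers is a separate question.

---

[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).

[2] A. Argyris *et al.*, Nature **438**, 343 (2005).

[3] E. Klein, R. Mislovaty, I. Kanter and W. Kinzel, Phys. Rev. E **72**, 016214 (2005); E. Klein *et al.*, Phys. Rev. E **74**, 046201 (2006).

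[4] I. Kanter, E. Kopelowitz, J. Kestler and W. Kinzel, EPL **83**, 50005 (2008); arXiv:0712.2712.

[5] I. Kanter, E. Kopelowitz and W. Kinzel, Phys. Rev. Lett. **101**, 084102 (2008); arXiv:0806.0931.

[6] U. M. Maurer, IEEE Trans. Inf. Theory **39**, 733 (1993); R. Ahlswede and I. Csiszár, *ibid.* **39**, 1121 (1993).

[7] G. Xu, H. Liu, L. Tong and T. Kailath, IEEE Trans. Signal Process. **43**, 2982 (1995).

[8] A. Myasnikov and V. Roman'kov, *A linear decomposition attack*, arXiv:1412.6401; see also S. R. Blackburn, C. Cid and C. Mullan, arXiv:1102.2358.

[9] J.-L. Gouzé, A. Rapaport and M. Z. Hadj-Sadok, Ecol. Model. **133**, 45 (2000); for set-membership estimation by mixtures, see A. Benavoli and D. Piga, arXiv:1505.01034.

[10] E. Balas, Discrete Appl. Math. **89**, 3 (1998).
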